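\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}

\newcommand{\Ex}{\operatorname{E}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\J}{\mathrm{j}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Csum}{C_{\mathrm{sum}}}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{The High-SNR Sum Capacity of the Two-User Gaussian Interference Channel with Cross Gains Above $-6$\,dB}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the two-user Gaussian interference channel, proper signals with coded time-sharing are known to be optimal if the inputs are Gaussian and interference is treated as noise. We drop both assumptions and compare with arbitrary codes. For weak interference with fixed gains, even the constant term in the high-SNR expansion of the sum capacity has remained open, apart from isolated cross gains. We determine this term in closed form for all power ratios and all channel phases whenever the normalized cross gains $a,b<1$ satisfy $ab\geq 1/16$. The result rests on a new upper bound that holds at every SNR. Han--Kobayashi coding with proper Gaussian signals and two time slots meets this bound up to $O(1/\mathrm{SNR})$. Hence, improper signals, symbol extensions, and structured codes bring no asymptotic gain in these channels. The converse follows from a new information inequality, which bounds the dependence of two independent signals given their noisy sum in terms of their individual estimation errors.
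\end{abstract}

\section{Introduction}
\label{sec:intro}
A proper (circularly symmetric) Gaussian signal is the best input for a Gaussian link, but it is also the most harmful interference for a link with Gaussian inputs. This conflict is the reason why the optimal inputs of the Gaussian interference channel are hard to identify. With three users, improper signals can increase the degrees of freedom achieved by linear schemes \cite{CaJaWa10}. With two users who treat interference as noise (TIN), they can enlarge the rate region of pure strategies and its convex hull \cite{ZeYeGuGuZh13}.

Hellings and Utschick \cite{HeUt20} proved that the latter gain disappears under coded time-sharing, where rates and powers are both averaged. A consequence is that the resulting region does not depend on the channel phases. Their theorem assumes Gaussian inputs and TIN, and they name Han--Kobayashi (HK) coding \cite{HaKo81} and discrete alphabets as open directions. Behind both lies a more basic question: can \emph{any} code do better than proper Gaussian signals with coded time-sharing?

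This is a question about capacity. The sum capacity is known if at least one cross link is strong \cite{HaKo81,Sa81,MoKh09}, and in the noisy interference regime \cite{MoKh09,ShKrCh09,AnVe09}, which a channel with fixed nonzero cross gains leaves as the signal-to-noise ratio (SNR) grows. For general weak interference, Gaussian HK coding is within one bit per user of capacity \cite{EtTsWa08}. This gap is of the same order as the gains that are at stake in the choice of the input distribution. Moreover, non-Gaussian inputs do outperform Gaussian ones in some settings without power control \cite{AbZh12,Li22}.\footnote{General optimality of Gaussian codebooks has been claimed in preprints such as \cite{Kh25}. We make no use of these claims.}

A natural first step toward closing the gap is to keep the channel fixed, let the SNR grow, and ask for the constant term of the sum capacity. For the symmetric channel with cross power gain $a$ and SNR $S$, one can let the users take turns in sending a private message. This idea goes back to Sason \cite{Sa04}, and the analyses in \cite{MeMaJi10,Na17} lead to the sum rate
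\begin{equation}
\label{eq:intro}
\log S+\log\frac{1+a}{\sqrt a}+o(1)
\end{equation}
per complex channel use. It exceeds the rate of the best symmetric power split for $0.0874\lesssim a<1$.

The work closest to ours is by Nam \cite{Na17}, who improved on the bounds of \cite{Kr04,EtTsWa08,EtOr11} in this range. At high SNR, his bounds come within about $0.1$ bit of the achievable symmetric rate of the real-valued channel. They show that \eqref{eq:intro} is optimal at the two points $a=1/4$ and $a=1/2$.

In this paper, we prove that \eqref{eq:intro} is the sum capacity for every $a\in[1/4,1)$, and we solve the asymmetric problem as well. We obtain the high-SNR sum capacity of every weak interference channel whose coefficients satisfy
\begin{equation}
\label{eq:hcond}
|h_{12}h_{21}|\geq\tfrac14\,|h_{11}h_{22}|
\end{equation}
and of a further set of asymmetric channels. The same value solves the rate balancing problem for every rate profile with positive entries. It is achieved by proper Gaussian signals with coded time-sharing, so the answer to the above question is negative for these channels in the high-SNR limit.

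The difficulty in the converse is that the optimal strategy alternates between two very different operating points. Each step of the proof must be tight at both, which generally fails if an entropy is bounded by that of a Gaussian with the average power. We instead count how many signal dimensions each user occupies at a given noise level. Our main tool, Lemma~\ref{lem:key}, states that a receiver loses rate whenever the two counts add up to more than the block length. The losses at the two receivers then fit together along a single curve of noise levels.

\emph{Notation:} Logarithms are natural, and rates are in nats per complex channel use unless stated otherwise. Vectors and matrices are bold, $\mathbf I_n$ is the identity matrix, and $\otimes$ is the Kronecker product. We write $\mathcal{CN}$ for proper Gaussian distributions and $\mmse(\bm x|\bm y)=\Ex\|\bm x-\Ex[\bm x|\bm y]\|^2$.

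\section{System Model and Time-Sharing}
\label{sec:model}
Receiver $k\in\{1,2\}$ observes $h_{k1}x_1+h_{k2}x_2$ in proper Gaussian noise, where the coefficients are constant and known. After scaling inputs and outputs, we have
\begin{subequations}
\label{eq:model}
\begin{align}
y_1&=x_1+\sqrt a\,\e^{\J\varphi_1}x_2+\eta_1\\
y_2&=\sqrt b\,\e^{\J\varphi_2}x_1+x_2+\eta_2
\end{align}
\end{subequations}
with memoryless noise $\eta_k\sim\mathcal{CN}(0,1)$ and average power limits $S_1,S_2>0$. We assume weak interference, i.e., $0<a,b<1$. Since $ab=|h_{12}h_{21}|^2/|h_{11}h_{22}|^2$, condition \eqref{eq:hcond} reads $ab\geq1/16$. We abbreviate
\begin{align*}
\alpha&=\log(1/a), & T_1&=\log(1+S_1+aS_2),\\
\beta&=\log(1/b), & T_2&=\log(1+bS_1+S_2).
\end{align*}

\subsection{Arbitrary Codes}
A code of length $n$ maps independent uniform messages to vectors $\bm x_k\in\mathbb C^n$ with $\Ex\|\bm x_k\|^2\leq nS_k$. The capacity region $\mathcal C$ is the closure of the set of rate pairs achievable with vanishing error probability, and $\Csum$ is the largest sum rate in $\mathcal C$. For a rate profile $\bm\rho=(\rho_1,\rho_2)$ with $\rho_1+\rho_2=1$, the rate balancing value is
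\begin{equation}
C(\bm\rho)=\max\{R:(\rho_1R,\rho_2R)\in\mathcal C\}\leq\Csum .
\end{equation}

\subsection{Han--Kobayashi Coding with Time-Sharing}
Let $Q$ be a time-sharing parameter with finitely many values. Given $Q$, let $x_k$ be the sum of a common signal $u_k$ and a private signal, where all four signals are independent and proper Gaussian. The power limits have to hold on average over $Q$. With $j=3-k$, define
\begin{align*}
A_k&=I(x_k,u_j;y_k|Q), & B_k&=I(x_k;y_k|u_k,u_j,Q),\\
D_k&=I(x_k;y_k|u_j,Q), & F_k&=I(x_k,u_j;y_k|u_k,Q).
\end{align*}
By the HK theorem \cite{HaKo81} in the form of \cite{ChMoGaGa08}, \cite[Th.~6.4]{GaKi11}, the region $\mathcal C$ contains all nonnegative pairs that satisfy, for $k=1,2$,
\begin{subequations}
\label{eq:HK}
\begin{align}
R_k&\leq D_k \label{eq:HKa}\\
R_1+R_2&\leq A_k+B_j \label{eq:HKb}\\
R_1+R_2&\leq F_1+F_2 \label{eq:HKc}\\
2R_k+R_j&\leq A_k+B_k+F_j. \label{eq:HKd}
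\end{align}
\end{subequations}
We call such a scheme a \emph{proper HK strategy}.

\subsection{Pure Strategies and Convex Hull}
Following \cite{HeUt20}, we call a strategy \emph{pure} if $Q$ is constant. The convex hull formulation averages the rate pairs of pure strategies. Coded time-sharing averages the right hand sides of \eqref{eq:HK} instead, so that slack in one time slot can make up for a bottleneck in another.

\section{Main Result}
\label{sec:main}
Define
\begin{equation}
\label{eq:Rbar}
\bar R=\frac{\beta T_1+\alpha T_2+\alpha\beta}{\alpha+\beta}
\end{equation}
and
\begin{equation}
\label{eq:theta}
\theta_1=\frac1\alpha\log\Big(1+\frac\alpha\beta\Big),\qquad
\theta_2=\frac1\beta\log\Big(1+\frac\beta\alpha\Big).
\end{equation}

\begin{theorem}
\label{th:main}
Consider the channel \eqref{eq:model} with arbitrary phases, and assume that $\theta_1+\theta_2\geq1$. This holds in particular if $ab\geq1/16$.
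\begin{enumerate}
\item For all $S_1,S_2>0$, we have $\Csum\leq\bar R$.
\item A proper HK strategy with two time slots achieves a sum rate of at least $\bar R-\delta$ whenever
\begin{equation}
\label{eq:delta}
\delta:=\frac{1+S_1+S_2}{(ab)^4S_1S_2}\leq1.
\end{equation}
\item Let $S_k=\sigma_kS$ with fixed $\sigma_1,\sigma_2>0$, and let $S\to\infty$. Then, $\Csum=\log S+\Omega+O(1/S)$ with
\begin{equation}
\label{eq:offset}
\Omega=\frac{\beta\log(\sigma_1+a\sigma_2)+\alpha\log(b\sigma_1+\sigma_2)+\alpha\beta}{\alpha+\beta}.
\end{equation}
Moreover, $C(\bm\rho)=\log S+\Omega+o(1)$ for every fixed profile with $\rho_1,\rho_2>0$, and proper HK strategies achieve this expansion.
\end{enumerate}
\end{theorem}

For $a=b$ and $S_1=S_2=S$, the bound is $\bar R=\log\big((1+S+aS)/\sqrt a\big)$, which matches \eqref{eq:intro}.

The proof relies on three lemmas, which follow below. Lemma~\ref{lem:key} is the new information inequality. Lemma~\ref{lem:converse} applies it at both receivers to obtain the upper bound, and Lemma~\ref{lem:ach} describes rates achieved by a strategy with two time slots.

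\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mu=\beta/(\alpha+\beta)$, and let $H$ be the binary entropy function. With $x=1-2\mu$, we have $\log2-H(\mu)=\sum_{m\geq1}\frac{x^{2m}}{2m(2m-1)}\leq x^2\log2$, i.e., $H(\mu)\geq4\mu(1-\mu)\log2$. Hence,
\begin{equation}
\theta_1+\theta_2=\frac{H(\mu)}{(\alpha+\beta)\mu(1-\mu)}\geq\frac{\log16}{\alpha+\beta}
\end{equation}
so that $ab\geq1/16$ implies the assumption. Part~1) is Lemma~\ref{lem:converse}.

For part~2), choose $p$ by $1+p=(ab)^2S_1S_2\,\e^{-\bar R}$. From \eqref{eq:tau} below, we get
\begin{equation}
\max\{S_1,S_2\}\leq\e^{\bar R}\leq(1+S_1+S_2)/(ab).
\end{equation}
The upper estimate gives $1/(ab(1+p))\leq\delta\leq1$, and thus $p\geq0$. The lower one gives $1+p\leq ab\min\{S_1,S_2\}$. Therefore, Lemma~\ref{lem:ach} applies, and the two bounds in \eqref{eq:achb} are nonnegative. They add up to $\bar R$, so only \eqref{eq:acha} limits the sum rate.

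In part~3), we have $\bar R=\log S+\Omega+O(1/S)$ and $\delta=O(1/S)$, which gives the first claim. Now fix $p\geq0$ and set $R_k=\rho_k\big(\bar R-1/(ab(1+p))\big)$. As $\rho_k<1$, the constraints \eqref{eq:achb} hold for large $S$. Since $p$ can be arbitrarily large, the second claim follows.
\end{proof}

\subsection{An Inequality for Noisy Sums}
For a random vector $\bm x_k\in\mathbb C^n$ and independent noise $\bm\eta\sim\mathcal{CN}(\bm0,\mathbf I_n)$, let
\begin{align*}
I_k(s)&=I(\bm x_k;\sqrt s\,\bm x_k+\bm\eta),\\
d_k(s)&=s\,\mmse(\bm x_k|\sqrt s\,\bm x_k+\bm\eta).
\end{align*}
Both functions are unchanged if $\bm x_k$ is multiplied by a phase factor. The I-MMSE relation \cite{GuShVe05} states that
\begin{equation}
\label{eq:immse}
s\,I_k'(s)=d_k(s).
\end{equation}

\begin{lemma}
\label{lem:key}
Let $\bm x_1,\bm x_2\in\mathbb C^n$ be independent and take finitely many values. Let $\lambda_1,\lambda_2\in(-\infty,1]$ and $L\in(0,\infty)$ satisfy
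\begin{equation}
\label{eq:L}
\int_0^L\e^{(1-\lambda_1-\lambda_2)v}\dd v=1.
\end{equation}
Then,
\begin{multline}
\label{eq:key}
I(\bm x_1;\bm x_2\,|\,\bm x_1+\bm x_2+\bm\eta)\\
\geq\int_0^L\big(d_1(\e^{-\lambda_1v})+d_2(\e^{-\lambda_2v})-n\big)\dd v .
\end{multline}
\end{lemma}

We explain the statement here and give the formal proof in the appendix. If $\bm x_k$ were proper Gaussian with covariance eigenvalues $p_i$, we would have $d_k(s)=\sum_i sp_i/(1+sp_i)$. Thus, $d_k(s)$ counts the dimensions in which the signal is above the noise level $1/s$. For a general codebook, it counts only dimensions in which the signal cannot be resolved, since a decodable codeword causes no estimation error. If $d_1+d_2>n$, the unresolved parts must overlap, and observing their sum makes them dependent. If the signals are strong and occupy complementary sets of coordinates, both sides of \eqref{eq:key} are close to zero, whatever the sizes of these sets. This is the tightness under time-sharing that the converse requires.

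Mere nonnegativity of the left hand side of \eqref{eq:key} is the submodularity of the entropy of sums \cite{Ma08}. Courtade \cite{Co18} gave a different strengthening of it in terms of entropy powers. Our proof differentiates along a family of Gaussian channels and compares estimation errors, as in the proof of the entropy power inequality in \cite{VeGu06}. It also uses observations of the individual inputs in correlated noise, which serve as genie signals in \cite{EtOr11,Na17}. The new ingredient is to vary these observations continuously and to track their mutual information with a weight that grows along the way.

\subsection{The Converse}
\begin{lemma}
\label{lem:converse}
If $\theta_1+\theta_2\geq1$, every code of length $n$ satisfies $I(\bm x_1;\bm y_1)+I(\bm x_2;\bm y_2)\leq n\bar R$. Consequently, $\Csum\leq\bar R$.
\end{lemma}
\begin{proof}
Let $V=I(\bm x_1;\bm y_1)+I(\bm x_2;\bm y_2)$ and $J_k=I(\bm x_1;\bm x_2|\bm y_k)$. As the inputs are independent,
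\begin{equation}
I_k(1)=I(\bm x_k;\bm y_k,\bm x_j)=I(\bm x_k;\bm y_k)+J_k .
\end{equation}
The chain rule and the Gaussian entropy bound yield
\begin{equation}
I(\bm x_1;\bm y_1)=I(\bm x_1,\bm x_2;\bm y_1)-I_2(a)\leq nT_1-I_2(a)
\end{equation}
and likewise $I(\bm x_2;\bm y_2)\leq nT_2-I_1(b)$. Therefore,
\begin{subequations}
\begin{align}
V&\leq nT_1+I_2(1)-I_2(a)-J_2 \label{eq:V1}\\
V&\leq nT_2+I_1(1)-I_1(b)-J_1. \label{eq:V2}
\end{align}
\end{subequations}

Receiver~1 sees the users with the gains $(1,a)$, and receiver~2 sees them with $(b,1)$. We connect these pairs by the curve $(b^t,a^{1-t})$, $t\in[0,1]$, and define
\begin{equation}
\Delta(t)=d_1(b^t)+d_2(a^{1-t})-n .
\end{equation}
By \eqref{eq:immse}, we have $I_1(1)-I_1(b)=\beta\int_0^1d_1(b^t)\dd t$ and $I_2(1)-I_2(a)=\alpha\int_0^1d_2(a^{1-t})\dd t$. Adding $\beta$ times \eqref{eq:V1} and $\alpha$ times \eqref{eq:V2} thus gives
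\begin{equation}
\label{eq:comb}
(\alpha+\beta)(V-n\bar R)\leq\alpha\beta\int_0^1\Delta(t)\dd t-\alpha J_1-\beta J_2 .
\end{equation}

Let $\theta=\theta_1/(\theta_1+\theta_2)$, so that $\theta\leq\theta_1$ and $1-\theta\leq\theta_2$. We claim that
\begin{equation}
\label{eq:claim}
J_1\geq\beta\int_0^\theta\Delta(t)\dd t,\qquad
J_2\geq\alpha\int_\theta^1\Delta(t)\dd t .
\end{equation}
The function $f(\kappa)=\kappa\int_0^\theta\e^{(\kappa-\beta+\alpha)t}\dd t$ is continuous and tends to infinity with $\kappa$. Due to $\theta\leq\theta_1$, it satisfies $f(\beta)=\beta(\e^{\alpha\theta}-1)/\alpha\leq1$. Hence, $f(\kappa)=1$ for some $\kappa\geq\beta$, which means that
\begin{equation}
\lambda_1=\beta/\kappa,\qquad\lambda_2=-\alpha/\kappa,\qquad L=\kappa\theta
\end{equation}
fulfill the assumptions of Lemma~\ref{lem:key}. We apply the lemma to $\bm x_1$ and $\sqrt a\,\e^{\J\varphi_1}\bm x_2$, noting that the function $d$ of the latter vector is $s\mapsto d_2(as)$. The substitution $v=\kappa t$ yields $J_1\geq\kappa\int_0^\theta\Delta(t)\dd t$. Since $J_1\geq0$ implies $J_1\geq(\beta/\kappa)J_1$, the first part of \eqref{eq:claim} follows. Exchanging the users and using $1-\theta\leq\theta_2$ gives $J_2\geq\alpha\int_0^{1-\theta}\Delta(1-t)\dd t$, which is the second part.

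By \eqref{eq:claim}, the right hand side of \eqref{eq:comb} is nonpositive. Fano's inequality then gives $\Csum\leq\bar R$.
\end{proof}

\subsection{The Achievable Strategy}
We adapt the alternating scheme of \cite{Sa04,Na17} to asymmetric channels by choosing the time-sharing weights
\begin{equation}
\tau_1=\frac{T_1-T_2+\alpha}{\alpha+\beta},\qquad
\tau_2=\frac{T_2-T_1+\beta}{\alpha+\beta}.
\end{equation}
They add up to one, and they are positive because $\e^{T_1}/a>\e^{T_2}$ and $\e^{T_2}/b>\e^{T_1}$. By construction,
\begin{equation}
\label{eq:tau}
\bar R=T_1+\tau_2\alpha=T_2+\tau_1\beta .
\end{equation}

\begin{lemma}
\label{lem:ach}
Let $0\leq p\leq\min\{S_1,S_2\}$. A proper HK strategy with two time slots achieves all nonnegative rate pairs with
\begin{subequations}
\begin{align}
R_1+R_2&\leq\bar R-\frac{1}{ab(1+p)} \label{eq:acha}\\
R_k&\leq\log(abS_k)-\tau_{3-k}\log(1+p),\quad k=1,2. \label{eq:achb}
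\end{align}
\end{subequations}
\end{lemma}
\begin{proof}
Let $Q=k$ with probability $\tau_k$. Both users transmit with full power in both slots. In slot $k$, the private power of user $k$ is $p$, and that of the other user is zero. With $\omega_1=\tau_2\log(1+ap)$ and $\omega_2=\tau_1\log(1+bp)$, we obtain
\begin{align*}
A_k&=T_k-\omega_k, & F_1&\geq\log(aS_2)-\omega_1,\\
B_k&=\tau_k\log(1+p), & F_2&\geq\log(bS_1)-\omega_2
\end{align*}
and $D_k\geq\log S_k-\omega_k$. As $\omega_k\leq\tau_{3-k}\log(1+p)$, the constraints \eqref{eq:achb} imply \eqref{eq:HKa} and \eqref{eq:HKc}. By \eqref{eq:tau},
\begin{equation}
A_1+B_2=\bar R-\tau_2\log\Big(1+\frac{1-a}{a(1+p)}\Big)
\end{equation}
so that \eqref{eq:acha} implies \eqref{eq:HKb} for $k=1$. Finally, $B_1\geq\omega_2$ and $T_1+\alpha\geq\bar R$ give
\begin{align}
A_1+B_1+F_2&\geq T_1+\log(bS_1)-\omega_1\nonumber\\
&\geq\bar R+\log(abS_1)-\omega_1\geq2R_1+R_2
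\end{align}
which is \eqref{eq:HKd} for $k=1$. The case $k=2$ is symmetric.
\end{proof}

Theorem~\ref{th:main} carries over to the real-valued channel with all rates halved. For the converse, two uses of that channel form one use of \eqref{eq:model}. In Lemma~\ref{lem:ach}, we use real Gaussian signals.

\section{Time-Sharing versus Convex Hull}
\label{sec:hull}
Although the above strategy keeps the transmit powers constant, its time-sharing cannot be replaced by a convex hull operation.

\begin{proposition}
\label{prop:hull}
Let $a=b\in[1/4,1)$ and $S_1=S_2=S$. Every rate pair in the convex hull of the regions \eqref{eq:HK} of pure proper HK strategies satisfies
\begin{equation}
\label{eq:hull}
R_1+R_2\leq\bar R-\log\frac{4\sqrt a}{(1+a)^2}
\end{equation}
and the subtracted term is positive.
\end{proposition}
\begin{proof}
It suffices to consider a pure strategy. By symmetry, we may assume that its private powers satisfy $p_1\geq p_2$. With $y=ap_2/(1+ap_2)$,
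\begin{align*}
A_1+B_2-T_1&\leq\log\frac{1+p_2/(1+ap_1)}{1+ap_2}\\
&\leq\log\big((1-y)(1+y/a)\big)\leq\log\frac{(1+a)^2}{4a}.
\end{align*}
As $\bar R=T_1-\log\sqrt a$, this gives \eqref{eq:hull}. For $g=\sqrt a\in[1/2,1)$, we have $4g-(1+g^2)^2=(1-g)(g^3+g^2+3g-1)>0$.
\end{proof}

\section{Numerical Results}
\label{sec:num}
The constant in \eqref{eq:delta} is crude, and the actual gap is much smaller. For the symmetric channel, inserting the strategy of Lemma~\ref{lem:ach} into \eqref{eq:HK} with $R_1=R_2$ yields the sum rate
\begin{equation}
\label{eq:symrate}
\min\Big\{T_1+\frac12\log\frac{1+p}{1+ap},\;\log\frac{(1+p+aS)(1+aS)}{1+ap}\Big\}.
\end{equation}
The two terms are \eqref{eq:HKb} and \eqref{eq:HKc}, which imply the other constraints in this case.

Table~\ref{tab:num} shows the values for an SNR of $30$\,dB. Its first two rows enclose the sum capacity and differ by less than $0.014$ bit. At $a=1/3$, the convex hull formulation loses more than $0.36$ bit, and time division with power control loses about $0.2$ bit.

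\begin{table}[t]
\centering
\caption{Sum rates in bits per complex channel use for $a=b$, $S=1000$}
\label{tab:num}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{lcccc}
\hline
$a$ & $1/4$ & $1/3$ & $1/2$ & $3/4$\\
\hline
Upper bound $\bar R$ & 11.289 & 11.174 & 11.052 & 10.981\\
Achievable \eqref{eq:symrate}, $p=160$ & 11.276 & 11.165 & 11.047 & 10.980\\
Convex hull bound \eqref{eq:hull} & 10.933 & 10.797 & 10.722 & 10.804\\
Time division, $\log_2(1+2S)$ & 10.967 & 10.967 & 10.967 & 10.967\\
\hline
\end{tabular}
\end{table}

\section{Discussion and Outlook}
\label{sec:conclusion}
We have determined the sum capacity of the weak two-user Gaussian interference channel up to $O(1/\mathrm{SNR})$ whenever $\theta_1+\theta_2\geq1$. This includes all channels with $ab\geq1/16$. It also includes channels with arbitrarily small $a$ if $b$ is close enough to one, since $\theta_1\to\infty$ as $b\to1$. For these channels, the two conclusions drawn from \cite{HeUt20} for Gaussian inputs and TIN hold asymptotically for arbitrary codes: proper Gaussian signals with coded time-sharing are optimal, and the channel phases do not matter.

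The proof also explains the form of the optimal strategy. The users can exceed the multiple access bounds $T_k$ only by sending information that the other receiver does not resolve. By \eqref{eq:immse}, the amount of such information is an integral of the dimension counts $d_k$. Each user would thus like to fill all $n$ dimensions with a private signal. According to \eqref{eq:claim}, any excess of the total count over $n$ costs at least as much as it earns. It is then best to divide the dimensions among the private signals, in the proportion that balances the two receivers.

Some restriction on the gains is necessary. In the symmetric channel with $a<0.087$, simultaneous private signals achieve more than \eqref{eq:intro} \cite{MeMaJi10}, so $\bar R$ is no longer an upper bound. We have not settled whether $\bar R$ remains the high-SNR sum capacity between this value and $1/4$. Our results also leave open the $O(1/\mathrm{SNR})$ term, which might depend on the phases, and the parts of the capacity region in which one rate stays bounded. Finally, it would be interesting to find a version of Lemma~\ref{lem:key} for multiantenna channels.

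\appendix
We prove Lemma~\ref{lem:key} using the matrix form of the I-MMSE relation. Let $\bm x$ be the vector obtained by stacking $\bm x_1$ and $\bm x_2$. For a real positive semidefinite $2\times2$ matrix $\bm\Sigma$, let
\begin{equation}
\Phi(\bm\Sigma)=I\big(\bm x;(\bm\Sigma^{1/2}\otimes\mathbf I_n)\bm x+\tilde{\bm\eta}\big)
\end{equation}
with $\tilde{\bm\eta}\sim\mathcal{CN}(\bm0,\mathbf I_{2n})$. For any real matrix $\bm H$ with two columns, observing $(\bm H\otimes\mathbf I_n)\bm x$ in white noise of unit variance is equivalent to this observation with $\bm\Sigma=\bm H^{\mathrm T}\bm H$. The function $\Phi$ is continuous. On the positive definite matrices, it is differentiable with
\begin{equation}
\label{eq:grad}
\mathrm d\Phi=\sum_{k,l=1}^2\Re\,\Ex[\bm e_k^{\mathrm H}\bm e_l]\dd\Sigma_{kl}
\end{equation}
where $\bm e_k$ is the error of the conditional mean estimate of $\bm x_k$ \cite{PaVe06,RePfDy18}.

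\begin{proof}[Proof of Lemma~\ref{lem:key}]
\emph{Step 1: A path from the noisy sum to separate observations.}
Let $\lambda=\lambda_1+\lambda_2$ and $m=2-\lambda$. We have $m>0$ because $\lambda\leq2$ and \eqref{eq:L} cannot hold for $\lambda=2$. Primes denote derivatives with respect to $v$. The solution of
\begin{equation}
\label{eq:ode}
z'=-1-(1-\lambda)z,\qquad z(0)=1
\end{equation}
is $z(v)=\e^{-(1-\lambda)v}\big(1-\int_0^v\e^{(1-\lambda)t}\dd t\big)$. It satisfies $z'=-m\,\e^{-(1-\lambda)v}<0$ and, by \eqref{eq:L}, $z(L)=0$. For $v\in(0,L)$, we set
\begin{equation}
r=\sqrt z,\quad q=1-z,\quad s_k=\e^{-\lambda_kv},\quad\bm\xi_k=\sqrt{s_k}\,\bm x_k
\end{equation}
and consider the observations $\bm o_k=\bm\xi_k+\bm\nu_k$. The noise $(\bm\nu_1,\bm\nu_2)$ is independent of $\bm x$, zero-mean, and proper Gaussian with covariance matrix
\begin{equation}
\label{eq:cov}
\frac1q\begin{bmatrix}1&-r\\-r&1\end{bmatrix}\otimes\mathbf I_n
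=\begin{bmatrix}1&r\\r&1\end{bmatrix}^{-1}\!\otimes\mathbf I_n .
\end{equation}
After whitening, $\bm o=(\bm o_1,\bm o_2)$ corresponds to
\begin{equation}
\bm\Sigma(v)=\begin{bmatrix}s_1&r\sqrt{s_1s_2}\\r\sqrt{s_1s_2}&s_2\end{bmatrix}.
\end{equation}
We write $\phi=\Phi(\bm\Sigma(v))=I(\bm x;\bm o)$ and define
\begin{align}
J&=I(\bm x_1;\bm x_2|\bm o)=I_1(s_1)+I_2(s_2)-\phi \label{eq:J}\\
N&=I(\bm o_1;\bm o_2)=I_1(qs_1)+I_2(qs_2)-\phi-n\log q. \label{eq:N}
\end{align}
Identity \eqref{eq:J} holds because the inputs are independent and, given $\bm x_{3-k}$, the vector $\bm o$ is equivalent to an observation of $\bm x_k$ with SNR $\Sigma_{kk}=s_k$. Identity \eqref{eq:N} follows from $h(\bm o_k)=I_k(qs_k)+n\log(\pi\e/q)$ and $h(\bm o)=\phi+n\log((\pi\e)^2/q)$.

\emph{Step 2: Derivatives.}
Let $E_{kl}=\sqrt{s_ks_l}\,\Re\,\Ex[\bm e_k^{\mathrm H}\bm e_l]$, which are the error moments for estimating $\bm\xi_1,\bm\xi_2$ from $\bm o$. By \eqref{eq:ode},
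\begin{equation}
\frac{\Sigma_{12}'}{\Sigma_{12}}=\frac12\Big(\frac{z'}{z}-\lambda\Big)=-\frac{1+z}{2z}.
\end{equation}
Thus, \eqref{eq:grad} and \eqref{eq:immse} yield
\begin{align}
-\phi'&=\lambda_1E_{11}+\lambda_2E_{22}+\frac{1+z}{r}E_{12} \label{eq:dphi}\\
J'&=-\phi'-\lambda_1d_1(s_1)-\lambda_2d_2(s_2) \label{eq:dJ}\\
N'&=-\phi'+c_1d_1(qs_1)+c_2d_2(qs_2)-nq'/q \label{eq:dN}
\end{align}
with $c_k=q'/q-\lambda_k$. Since $q'=q+mz$, we have
\begin{equation}
\label{eq:c}
c_k=1-\lambda_k+\frac{mz}{q}\geq0,\qquad c_1+c_2=\frac{m(1+z)}{q}.
\end{equation}

\emph{Step 3: Two comparisons of estimation errors.}
Revealing $\bm x_{3-k}$ cannot increase the error for $\bm\xi_k$, so that
\begin{equation}
\label{eq:comp1}
E_{kk}\geq\mmse(\bm\xi_k|\bm o,\bm x_{3-k})=d_k(s_k).
\end{equation}
Next, consider $\bm g=\bm\nu_1+r\bm\nu_2=\bm o_1+r\bm o_2-(\bm\xi_1+r\bm\xi_2)$, for which
\begin{equation}
\mmse(\bm g|\bm o)=E_{11}+2rE_{12}+zE_{22}.
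\end{equation}
By \eqref{eq:cov}, we can write $\bm g=q\bm\nu_1+\tilde{\bm g}$, where $\tilde{\bm g}\sim\mathcal{CN}(\bm0,z\mathbf I_n)$ is independent of $(\bm\nu_1,\bm x)$. Hence,
\begin{equation}
\mmse(\bm g|\bm o_1)=q^2\mmse(\bm\xi_1|\bm o_1)+zn=q\,d_1(qs_1)+zn .
\end{equation}
From $\mmse(\bm g|\bm o_1)\geq\mmse(\bm g|\bm o)$ and its symmetric counterpart, we get\footnote{These inequalities are an instance of the superadditivity of Fisher information \cite{Ca91}.}
\begin{subequations}
\label{eq:comp2}
\begin{align}
q\,d_1(qs_1)&\geq E_{11}+2rE_{12}+zE_{22}-zn\\
q\,d_2(qs_2)&\geq zE_{11}+2rE_{12}+E_{22}-zn .
\end{align}
\end{subequations}

\emph{Step 4: The same quantity bounds both derivatives.}
Let
\begin{align}
K&=d_1(s_1)+d_2(s_2)-n,\\
G&=E_{11}+E_{22}+\frac{1+z}{r}E_{12}-n .
\end{align}
By \eqref{eq:dphi}, \eqref{eq:dJ}, \eqref{eq:comp1}, and $\lambda_k\leq1$,
\begin{equation}
\label{eq:JG}
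J'+K=G-\sum_{k=1}^2(1-\lambda_k)\big(E_{kk}-d_k(s_k)\big)\leq G .
\end{equation}
As $c_k\geq0$, inserting \eqref{eq:dphi} and \eqref{eq:comp2} into \eqref{eq:dN} gives a lower bound on $N'$ that is linear in $E_{11}$, $E_{22}$, $E_{12}$, and $n$. By \eqref{eq:c}, the coefficient of $E_{11}$ in this bound is
\begin{equation}
\label{eq:coef}
\lambda_1+\frac{c_1+zc_2}{q}=\frac{q'}{q}+\frac{z(c_1+c_2)}{q}=1+\frac{2mz}{q^2}=:\frac1w .
\end{equation}
By symmetry, $E_{22}$ has the same coefficient. The coefficient of $-n$ is the second expression in \eqref{eq:coef}, and that of $E_{12}$ is
\begin{equation}
\frac{1+z}{r}+\frac{2r(c_1+c_2)}{q}=\frac{1+z}{r}\cdot\frac1w .
\end{equation}
Consequently,
\begin{equation}
\label{eq:NG}
wN'\geq G .
\end{equation}

\emph{Step 5: Integration.}
Since $z$ decreases and $q$ increases, we have $w'\geq0$. Moreover, $N\geq0$. Due to \eqref{eq:JG} and \eqref{eq:NG}, the function
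\begin{equation}
\Psi(v)=J(v)-w(v)N(v)+\int_0^vK(t)\dd t
\end{equation}
thus satisfies $\Psi'=(J'+K)-wN'-w'N\leq0$ on $(0,L)$.

For $v\to0$, the matrix $\bm\Sigma(v)$ tends to the all-ones matrix, which describes the observation $\bm x_1+\bm x_2+\bm\eta$. Hence, $J$ tends to the left hand side of \eqref{eq:key}. At the same time, $q\to0$, $w=O(q^2)$, and $N=O(\log(1/q))$, so that $wN\to0$. For $v\to L$, we have $q\to1$, and $\bm\Sigma(v)$ becomes diagonal. As $\bm x_1$ and $\bm x_2$ are independent, this implies $J\to0$ and $N\to0$, while $w\to1$. The inequality $\Psi(0^+)\geq\Psi(L^-)$ is therefore exactly \eqref{eq:key}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CaJaWa10} V.~R. Cadambe, S.~A. Jafar, and C.~Wang, ``Interference alignment with asymmetric complex signaling---Settling the H{\o}st-Madsen--Nosratinia conjecture,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{ZeYeGuGuZh13} Y.~Zeng, C.~M. Yetis, E.~Gunawan, Y.~L. Guan, and R.~Zhang, ``Transmit optimization with improper Gaussian signaling for interference channels,'' \emph{IEEE Trans. Signal Process.}, vol.~61, 2013.

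\bibitem{HeUt20} C.~Hellings and W.~Utschick, ``Improper signaling versus time-sharing in the two-user Gaussian interference channel with TIN,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020, arXiv:1808.01611.

\bibitem{HaKo81} T.~S. Han and K.~Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, 1981.

\bibitem{Sa81} H.~Sato, ``The capacity of the Gaussian interference channel under strong interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, 1981.

\bibitem{MoKh09} A.~S. Motahari and A.~K. Khandani, ``Capacity bounds for the Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.

\bibitem{ShKrCh09} X.~Shang, G.~Kramer, and B.~Chen, ``A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.

\bibitem{AnVe09} V.~S. Annapureddy and V.~V. Veeravalli, ``Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.

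\bibitem{EtTsWa08} R.~H. Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{AbZh12} E.~Abbe and L.~Zheng, ``A coordinate system for Gaussian networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{Li22} J.~Liu, ``Stability of the Gaussian stationary point in the Han-Kobayashi region for Z-interference channels,'' arXiv:2209.00163, 2022.

\bibitem{Kh25} A.~K. Khandani, ``On the optimality of Gaussian code-books for signaling over a two-users weak Gaussian interference channel,'' arXiv:2501.14941, 2025.

\bibitem{Sa04} I.~Sason, ``On achievable rate regions for the Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.

\bibitem{MeMaJi10} O.~Mehanna, J.~Marcos, and N.~Jindal, ``On achievable rates of the two-user symmetric Gaussian interference channel,'' arXiv:1010.2437, 2010.

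\bibitem{Na17} J.~Nam, ``On the high-SNR capacity of the Gaussian interference channel and new capacity bounds,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017, arXiv:1506.03324.

\bibitem{Kr04} G.~Kramer, ``Outer bounds on the capacity of Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.

\bibitem{EtOr11} R.~H. Etkin, ``New sum-rate upper bound for the two-user Gaussian interference channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009.

\bibitem{ChMoGaGa08} H.-F. Chong, M.~Motani, H.~K. Garg, and H.~El~Gamal, ``On the Han--Kobayashi region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{GaKi11} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.

\bibitem{GuShVe05} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

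\bibitem{Ma08} M.~Madiman, ``On the entropy of sums,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2008.

\bibitem{Co18} T.~A. Courtade, ``A strong entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.

\bibitem{VeGu06} S.~Verd\'u and D.~Guo, ``A simple proof of the entropy-power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.

\bibitem{PaVe06} D.~P. Palomar and S.~Verd\'u, ``Gradient of mutual information in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.

\bibitem{RePfDy18} G.~Reeves, H.~D. Pfister, and A.~Dytso, ``Mutual information as a function of matrix SNR for linear Gaussian channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018.

\bibitem{Ca91} E.~A. Carlen, ``Superadditivity of Fisher's information and logarithmic Sobolev inequalities,'' \emph{J. Funct. Anal.}, vol.~101, 1991.
\end{thebibliography}

\end{document}
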